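\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\D}{\mathbb D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Anisotropic flow without a limit shape]{\bf Anisotropic flow, entropy and non-uniqueness of the limit shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the normalized anisotropic flow by the power $\alpha$ of the Gauss curvature in $\R^{n+1}$ need not converge if $n\ge3$ and $\alpha>\frac1{n-2}$. The anisotropy in our example is positive and real analytic, the initial hypersurface is strictly convex, $C^1$, and smooth outside one point, and the flow accumulates at uncountably many non-congruent weak solutions of the $L^p$-Minkowski problem.
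\end{abstract}
\subjclass[2020]{35K55, 35K96, 52A20, 53E10}

\maketitle

\section{Introduction}

Let $\alpha>0$, and let $f$ be a positive smooth function on $\Sn$. The Monge-Amp\`ere equation
\begin{equation}\label{MA}
u^{\frac1\alpha}\det(\bar\nabla^2u+u\bar g)=f
\end{equation}
on the round sphere $(\Sn,\bar g)$ is Lutwak's $L^p$-Minkowski problem \cite{Lut} with $p=1-\frac1\alpha$. It also describes the homothetically shrinking solutions of the anisotropic flow
\begin{equation}\label{flow}
\frac{\partial}{\partial\tau}\tilde X=-f^\alpha(\nu)K^\alpha\,\nu
\end{equation}
of closed convex hypersurfaces in $\R^{n+1}$, where $\nu$ is the exterior unit normal and $K$ is the Gauss curvature. We ask whether a hypersurface moving by \eqref{flow} approaches one definite solution of \eqref{MA} as it shrinks. Solutions are taken in the sense of Alexandrov: a convex body $\Omega$ containing the origin, with support function $u_\Omega$ and surface area measure $S_\Omega$, is a \emph{weak solution} for a measure $\mu$ if
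\begin{equation}\label{weak}
u_\Omega^{\frac1\alpha}\,dS_\Omega=d\mu .
\end{equation}
Equation \eqref{MA} corresponds to $d\mu=f\,d\theta$, where $\theta$ is the Lebesgue measure on $\Sn$. For the existence theory we refer to Chou, Wang \cite{CW}, B\"or\"oczky, Lutwak, Yang, Zhang \cite{BLYZ}, Chen, Li, Zhu \cite{CLZ} and Bianchi, B\"or\"oczky, Colesanti, Yang \cite{BBCY}.

Andrews \cite{A00} proved that every convex body, smooth or not, generates a unique viscosity solution $\tilde\Omega_\tau$ of \eqref{flow}, which contracts to a point at a finite time $T$. Take this point as the origin, and let $\hat\Omega_\tau$ be the dilate of $\tilde\Omega_\tau$ with the volume of the unit ball. A \emph{limit shape} is a Hausdorff limit of $\hat\Omega_{\tau_i}$ along a sequence $\tau_i\to T$.

In the case $f\equiv1$, which goes back to Firey \cite{Fir}, smooth strictly convex hypersurfaces become round for all $\alpha>\frac1{n+2}$. This is the outcome of the work of Andrews \cite{A99}, Guan, Ni \cite{GN}, Andrews, Guan, Ni \cite{AGN} and Brendle, Choi, Daskalopoulos \cite{BCD}.

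If $f$ is arbitrary and $\frac1{n+2}<\alpha\le\frac1n$, then the limit shapes of every convex body are smooth solutions of \eqref{MA}, up to dilation \cite{A00}. A smooth limit is unique by Andrews \cite{A97}, who adapted Simon's method \cite{Sim} based on the \L ojasiewicz inequality.

If $\alpha>\frac1n$, then the Gauss curvature of the normalized flow may have no positive lower bound (see the introduction of \cite{AGN}). Weak solutions may contain the origin on their boundary, and Choi, Kim, Lee \cite{CKL} studied their regularity. The natural question in this range is therefore convergence in the Hausdorff metric.

{\it Entropy functional}. The known approach to this question uses the entropy of \cite{Fir,A97,GN,AGN}, the supremum over all base points of a weighted mean of the support function. It decreases along the normalized flow. B\"or\"oczky, Guan \cite{BG} deduced that for $\alpha>\frac1{n+2}$ the flow approaches a weak solution along a suitable sequence of times. They report that the method was designed, in work of Andrews, B\"or\"oczky, Guan and Ni, to prove convergence of the flow itself, and that this was achieved when $f$ and the initial body are invariant under a group of isometries without fixed points on $\Sn$. Our main result shows that convergence fails in general.

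\begin{theorem}\label{main}
Let $n\ge3$ and $\alpha>\frac1{n-2}$. There exist a positive real analytic function $f$ on $\Sn$ and a closed strictly convex $C^1$ hypersurface $M_0\subset\R^{n+1}$, which is $C^\infty$ with positive Gauss curvature outside a single point, such that the solution of \eqref{flow} starting from $M_0$ has the following properties.
\begin{description}
\item[(i)] The bodies $\hat\Omega_\tau$ are uniformly bounded, and every limit shape is a dilate of a weak solution of \eqref{MA}.
\item[(ii)] $\displaystyle\liminf_{\tau\to T}\diam\hat\Omega_\tau<\limsup_{\tau\to T}\diam\hat\Omega_\tau$.
\end{description}
In particular, the flow has uncountably many pairwise non-congruent limit shapes.
\end{theorem}

The theorem includes Firey's power $\alpha=1$, that is, the logarithmic Minkowski problem, in $\R^5$ and in all higher dimensions. Since solutions depend continuously on their initial data, it has an immediate consequence for smooth flows.

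\begin{corollary}\label{cor}
For $n,\alpha,f$ as in Theorem~\ref{main}, there are numbers $d_-<d_+$ with the following property. For every $N$, all smooth uniformly convex hypersurfaces sufficiently close to $M_0$ in the Hausdorff metric generate flows along which $\diam\hat\Omega_\tau$ crosses the interval $[d_-,d_+]$ at least $N$ times.
\end{corollary}

Let us say what is not settled here. Our construction needs the non-smooth point of $M_0$, and we do not know whether the limit shape is unique for smooth uniformly convex initial data when $\alpha>\frac1n$. Corollary~\ref{cor} only shows that the length of the normalized trajectory has no locally uniform bound. The range $\frac1n<\alpha\le\frac1{n-2}$ also remains open for general convex bodies.

Non-unique limits are known for other variational problems, see White \cite{Whi}, Pol\'a\v cik, Rybakowski \cite{PR} and Topping \cite{Top}. Those examples rely on a smooth but non-analytic energy. Our equation is analytic, and the mechanism is different. Flat sides may persist under \eqref{flow} if $\alpha>\frac1n$ (Hamilton \cite{Ham}, Andrews \cite{A00}), and Daskalopoulos, Savin \cite{DS} showed that edges may persist exactly when $\alpha>\frac1{n-2}$. We arrange that the body contracts to a point of its initial boundary. The rescaled flow then meets the small scale geometry of $M_0$ at that point, one scale after another. We choose a rotationally invariant $f$ for which the flow stays near a circle of non-invariant bodies with a flat side. An edge in the flat side, however shallow, exerts a torque which eventually turns the body through a definite angle. Edges in two alternating directions, placed at widely separated scales, keep the body turning back and forth for ever. A linear change of coordinates converts this rotation into a change of shape.

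Section~\ref{sec:entropy} contains the properties of the entropy that we need. In Section~\ref{sec:model} we construct a circle of solutions of \eqref{weak} for a singular measure. Section~\ref{sec:edges} treats the persistence of edges and the torque they exert. Section~\ref{sec:trap} produces flows that stay near the circle, and Theorem~\ref{main} is proved in Section~\ref{sec:main}.

\section{Weak flows and monotonicity of the entropy}\label{sec:entropy}

From now on $n\ge3$ and $q=\frac1\alpha\in(0,n-2)$. Points of $\R^{n+1}$ are written as $(y,y_{n+1})$ with $y=(y',y'')\in\R^2\times\R^{n-2}$. We put $e=(0,1)$ and $H=\{y_{n+1}\le0\}$, and call $\R e$ the \emph{axis}. The closed ball of radius $r$ about the origin of $\R^n$ is $B_r$. Let $R_\vartheta$ be the rotation of $y'$ by the angle $\vartheta$. A set or function is \emph{symmetric} if it is invariant under $R_\pi$ and under the orthogonal transformations of $y''$. Let $\cK$ be the space of symmetric convex bodies with the Hausdorff metric $d$. Support functions are extended to be $1$-homogeneous. Our reference for convex geometry is Schneider \cite{Sch}.

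\begin{theorem}[Andrews {\cite[Theorem 15]{A00}}]
Let $f\in C^\infty(\Sn)$ be positive. For every convex body $\Omega$ there is a unique viscosity solution $\tilde\Omega_\tau$, $0\le\tau<T(\Omega)$, of \eqref{flow} that tends to $\Omega$ as $\tau\to0$. It contracts to a point as $\tau\to T(\Omega)<\infty$.
\end{theorem}

By definition, a viscosity solution contains the smooth strictly convex solutions that start inside $\Omega$, and lies in those that start from bodies containing $\Omega$. The equation is invariant under $\tilde\Omega_\tau\mapsto\lambda\tilde\Omega_{\lambda^{-1-n\alpha}\tau}$. Comparison with dilates and with small balls shows that $T(\Omega)$ and $\tilde\Omega_\tau$ are continuous in $(\Omega,\tau)$. So every solution is a limit of smooth ones. In particular, it decreases in $\tau$, has the semigroup property, and respects translations and the symmetries of $f$.

It is convenient to work with the \emph{normalized flow}
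\begin{equation}\label{norm}
\Omega_t=e^t\,\tilde\Omega_{\tau(t)},\qquad \tau(t)=\frac{1-e^{-(1+n\alpha)t}}{1+n\alpha}<1 .
\end{equation}
In the smooth case its support function satisfies
\[
\partial_tu=u-(f/\sigma)^\alpha,\qquad\text{where }\sigma=\det(\bar\nabla^2u+u\bar g).
\]
Let $G(s)=\frac{s^{1-q}}{1-q}$ if $q\ne1$, and $G(s)=\log s$ if $q=1$. For a finite measure $\mu$ and $\Omega\in\cK$, we use the following version of the entropy:
\begin{gather*}
\cF_\mu(\Omega)=\int_{\Sn}G(u_\Omega)\,d\mu-|\Omega|,\\
\cE_\mu(\Omega)=\sup\{\cF_\mu(\Omega-P):\ P\in\R e\cap\operatorname{int}\Omega\}.
\end{gather*}
We write $\cF_f$ and $\cE_f$ if $d\mu=f\,d\theta$.

\begin{lemma}\label{cont}
The function $(\mu,\Omega)\mapsto\cE_\mu(\Omega)$ is continuous with respect to weak convergence of $\mu$ and Hausdorff convergence in $\cK$.
\end{lemma}

\begin{proof}
Lower semicontinuity follows by fixing an interior point. Let $\mu_i\to\mu$ and $\Omega_i\to\Omega$, let $P_i$ be nearly optimal for $\Omega_i$, and let $P_0$ be an interior point of $\Omega$ on the axis. For $0<\lambda<1$, the points $P_i'=(1-\lambda)P_i+\lambda P_0$ stay away from $\partial\Omega_i$ for large $i$, so that $\limsup\cF_{\mu_i}(\Omega_i-P_i')\le\cE_\mu(\Omega)$. Moreover $u_{\Omega_i-P_i}\le(1-\lambda)^{-1}u_{\Omega_i-P_i'}$. Now $G(s/(1-\lambda))$ is an increasing affine function of $G(s)$, and this affine function tends to the identity as $\lambda\to0$. Upper semicontinuity follows.
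\end{proof}

The next lemma is a variant of the arguments in \cite{GN} and \cite[Sections 3 and 4]{BG}. We need it to hold uniformly as $f$ degenerates.

\begin{lemma}\label{diss}
Consider normalized flows in $\cK$ with symmetric, positive, smooth anisotropies.
\begin{enumerate}
\item[(a)] $\cE_f(\Omega_t)$ is non-increasing in $t$.
\end{enumerate}
Suppose that $f_i\,d\theta\to\mu$ weakly, that $\Omega^i_t$, $0\le t\le T_i$, are flows for $f_i$ lying in a fixed compact subset of $\cK$, and that $\cE_{f_i}(\Omega^i_0)-\cE_{f_i}(\Omega^i_{T_i})\to0$.
\begin{enumerate}
\item[(b)] If $T_i\to0$, then $d(\Omega^i_0,\Omega^i_{T_i})\to0$.
\item[(c)] If $T_i\ge T>0$, then there are $t_i\in[0,T]$ such that a subsequence of $\Omega^i_{t_i}$ converges to a body $\Omega$, and $\Omega-P$ is a weak solution for $\mu$ for some $P\in\Omega\cap\R e$. If $T_i\to\infty$, one can take $P=0$.
\end{enumerate}
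\end{lemma}

\begin{proof}
By approximation and Lemma~\ref{cont}, we may assume that all flows are smooth. Let $P$ be an interior point of $\Omega_{T'}$ on the axis. For $t\le T'$ the point $P_t=e^{t-T'}P$ is interior to $\Omega_t$, and $\Omega_t-P_t$ is again a normalized flow. Let $u>0$ be its support function, and put $\eta=(f/\sigma)^\alpha/u$. Then $\partial_tu=(1-\eta)u$ and $f=\eta^qu^q\sigma$, and hence
\[
-\frac d{dt}\cF_f(\Omega_t-P_t)=I(t):=\int_{\Sn}(\eta^q-1)(\eta-1)\,u\sigma\,d\theta\ge0 .
\]
Therefore
\begin{equation}\label{mono}
\int_0^{T'}I(t)\,dt\le\cE_f(\Omega_0)-\cF_f(\Omega_{T'}-P).
\end{equation}
Taking the supremum over $P$ gives (a).

For each $\eps>0$ there is $C_\eps$ such that
\[
|\eta-1|+|\eta^q-1|^{1+\alpha}\le\eps+C_\eps(\eta^q-1)(\eta-1)\qquad\text{for all }\eta>0.
\]
We have $\frac d{dt}|\Omega_t|=\int(1-\eta)u\sigma\,d\theta$, and H\"older's inequality gives
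\[
\|f-u^q\sigma\|_{L^1}^{1+\alpha}\le\Big(\int u^{q^2}\sigma\,d\theta\Big)^{\alpha}\int|\eta^q-1|^{1+\alpha}u\sigma\,d\theta .
\]
Consequently
\begin{equation}\label{small}
\Big|\frac d{dt}|\Omega_t|\Big|+\|f-u^q\sigma\|_{L^1}^{1+\alpha}\le C\eps+CC_\eps I(t),
\end{equation}
where $C$ depends only on $n$, $\alpha$ and a bound for the diameter.

Apply this to $\Omega^i_t$ with $T'=T_i$ and a nearly optimal $P$. The integrals in \eqref{mono} tend to $0$. In case (b), \eqref{small} gives $|\Omega^i_{T_i}|-|\Omega^i_0|\to0$, and the claim follows since $\Omega^i_{T_i}\subset e^{T_i}\Omega^i_0$. In case (c), choose $t_i\in[0,T]$ with $I(t_i)\to0$, and use \eqref{small} and the weak continuity of surface area measures. If $T_i\to\infty$, the base points at the times $t_i$ tend to $0$.
\end{proof}

\section{A circle of solutions for a singular measure}\label{sec:model}

Consider pairs $X=(h,b)$, where $h$ is a $\pi$-periodic function and $b\in\R$. We write $\langle h\rangle$ for the mean of $h$, and use the scalar product $\langle h_1h_2\rangle+b_1b_2$ with norm $\|\cdot\|$. To $\Omega\in\cK$ we associate the pair $X(\Omega)=(h,b)$ with
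\[
h(\phi)=u_\Omega(\cos\phi,\sin\phi,0,1),\qquad b=u_\Omega(0,\omega,-1)\quad(\omega\in\mathbb S^{n-3}).
\]
The directions used here form a circle $\mathcal S_1$ and a sphere $\mathcal S_2$ in $\Sn$.

We call $X$ \emph{admissible} if $h\in C^2$ and $h$, $h''+h$, $b$ are positive. Then $h$ is the support function of a planar convex body $F_h$, and we define
\[
W(X)=\{(y',y'',-s):\ 0\le s\le b,\ \ \operatorname{dist}(y',F_h)\le s,\ \ |y''|\le b-s\}.
\]
This is a symmetric convex body in $H$ with $X(W(X))=X$. Its top face is $\{y'\in F_h,\ |y''|\le b\}$. Integration over horizontal slices shows that its volume is
\[
V(X)=c_0\Big(\frac{b^{n-1}}2\langle h^2-h'^2\rangle+\frac{b^n}n\langle h\rangle+\frac{b^{n+1}}{n(n+1)}\Big)
\]
for a constant $c_0=c_0(n)>0$. The gradient of $V$ has the components
\begin{align*}
\nabla_1V&=c_0\,b^{n-1}\Big(h''+h+\frac bn\Big),\\
\nabla_2V&=c_0\Big(\frac{n-1}2b^{n-2}\langle h^2-h'^2\rangle+b^{n-1}\langle h\rangle+\frac{b^n}n\Big).
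\end{align*}
The measure $S_{W(X)}$ consists of an atom at $e$, the measure $\sqrt2\,\nabla_1V\,\frac{d\phi}{2\pi}$ on $\mathcal S_1$, and the uniform measure of mass $\sqrt2\,\nabla_2V$ on $\mathcal S_2$.

Let $\mu_0$ be the sum of the uniform measures on $\mathcal S_1$ and $\mathcal S_2$ with masses $m_1,m_2>0$, to be chosen. It is symmetric and invariant under all $R_\vartheta$. Put
\[
J(X)=m_1\langle G(h/\sqrt2)\rangle+m_2\,G(b/\sqrt2)-V(X).
\]
For admissible $X$ we have $J(X)=\cF_{\mu_0}(W(X))$, and $W(X)$ is a weak solution for $\mu_0$ if and only if $\nabla J(X)=0$.

Let $k$ be a positive even integer. The orientation of a body $\Omega$ will be measured by
\[
\zeta(\Omega)=\int_0^{2\pi}u_\Omega(\cos\phi,\sin\phi,0,0)\,e^{ik\phi}\,d\phi,\qquad
\Theta(\Omega)=\frac{\operatorname{Re}\,\zeta(\Omega)^2}{|\zeta(\Omega)|^2},
\]
where $\Theta$ is defined when $\zeta\neq0$. Let $A=\frac d{d\vartheta}R_\vartheta|_{\vartheta=0}$. For a set $F\subset\R^n$ and a unit vector $\xi$ in the $y'$-plane, define the \emph{torque}
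\[
\mathcal T_\xi(F)=\int_F\operatorname{sgn}(y\cdot\xi)\,(Ay\cdot\xi)\,dy .
\]
We use two directions, $\xi_+=(1,0,0)$ and $\xi_-=(\cos\frac\pi{2k},\sin\frac\pi{2k},0)$.

\begin{proposition}\label{model}
One can choose $k$, $m_1$, $m_2$ so that $J$ has a smooth admissible critical point $X_*=(h_*,1)$, with $h_*$ of period $\frac{2\pi}k$, for which the following holds.
\begin{description}
\item[(i)] The kernel of $Q=D^2J(X_*)$ is spanned by $X_*'=(h_*',0)$.
\item[(ii)] $D^2V(X_*)$ is an isomorphism from $C^2\times\R$ to $C^0\times\R$.
\item[(iii)] The body $\Omega_*=W(X_*)$ has $\zeta(\Omega_*)\ne0$. If the top face $F$ of $R_\vartheta\Omega_*$ satisfies $\mathcal T_{\xi_\pm}(F)=0$ for one of the signs, then $\pm\Theta(R_\vartheta\Omega_*)>\frac12$ for that sign.
\end{description}
\end{proposition}

\begin{proof}
Put $\lambda_j=2^{(q-1)/2}m_j/c_0$. The equation $\nabla J=0$ reads
\[
c_0\lambda_1h^{-q}=\nabla_1V,\qquad c_0\lambda_2b^{-q}=\nabla_2V.
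\]
We replace $(h,b)$ by new variables $(v,\gamma)$, $\gamma>0$, defined by
\[
h=\frac{b\gamma}n(1+v),\qquad \lambda_1b^{-n-q}=\Lambda(\gamma):=\Big(\frac\gamma n\Big)^q\frac{1+\gamma}n .
\]
The two equations become
\begin{gather}
\Psi(v,\gamma):=v''+v+\Big(1+\frac1\gamma\Big)\big(1-(1+v)^{-q}\big)=0,\label{ode}\\
\frac{\Lambda(\gamma)}{U(v,\gamma)}=\frac{\lambda_1}{\lambda_2},\label{ratio}
\end{gather}
where
\[
nU=1+\gamma\langle1+v\rangle+\frac{n-1}{2n}\gamma^2\langle(1+v)^2-v'^2\rangle .
\]

Let $k^2-1>q$ and $\gamma_0=q/(k^2-1-q)$. The linearization of \eqref{ode} at $(0,\gamma_0)$ is $v''+k^2v$. The theorem of Crandall, Rabinowitz \cite{CR} gives a smooth branch $(v_a,\gamma_a)$ of even, $\frac{2\pi}k$-periodic solutions, where $a$ is the coefficient of $\cos k\phi$ in $v_a$. Comparing the terms of order $a^2$, and the multiples of $\cos k\phi$ of order $a^3$, we obtain
\begin{align*}
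v_a&=a\cos k\phi+a^2\,\frac{(k^2-1)(q+1)}{4k^2}\Big(1-\frac13\cos2k\phi\Big)+O(a^3),\\
\gamma_a&=\gamma_0\big(1+\gamma_2a^2+O(a^3)\big),\qquad
\gamma_2=\frac{(1+\gamma_0)(q+1)}{24}\Big(1-2q+\frac{5(q+1)}{k^2}\Big).
\end{align*}
Along the branch, $\log(\Lambda/U)=\text{const}+\Xi a^2+O(a^3)$, where
\[
\Xi=\Big(q+\frac{\gamma_0}{1+\gamma_0}\Big)\gamma_2-\frac1{k^2}\Big(q\gamma_2+\frac{q(q+1)}4-\frac{(n-1)q^2}{4n}\Big)+O(k^{-4}).
\]
As $k\to\infty$, we have $\Xi\to q(q+1)(1-2q)/24$. If $q=\frac12$, then $k^2\,\Xi\to\frac3{64}+\frac{n-1}{16n}$. So we can fix an even $k$ with $\Xi\ne0$. For small $a>0$ we take
\[
h_*=\frac{\gamma_a}n(1+v_a),\qquad\lambda_1=\Lambda(\gamma_a),\qquad\lambda_2=U(v_a,\gamma_a).
\]
Then $X_*=(h_*,1)$ is an admissible critical point.

(i) Write $v=a(\cos k\phi+\tilde v)$ with $\tilde v$ even, $\pi$-periodic and orthogonal to $\cos k\phi$. The derivative of $\Psi/a$ with respect to $(\tilde v,\gamma)$ is invertible at $a=0$, and hence for small $a$. So for small $a>0$, the pairs with even first component in the kernel of $D\Psi(v_a,\gamma_a)$ are the multiples of the tangent to the branch. The odd solutions of the linearized equation form a space of dimension at most one, which contains $v_a'$. Since $\Xi\ne0$, the tangent to the branch violates the linearization of \eqref{ratio}. Only the multiples of $(v_a',0)$ remain, and (i) follows.

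(ii) It suffices to consider $a=0$, when $h$ is a positive constant and $b=1$. On the Fourier mode $l\ge2$ the operator $c_0^{-1}D^2V$ acts as $1-l^2$. On the remaining plane, where both components are constant, its determinant is $-(n-1)h-\frac{n(n-1)}2h^2\neq0$.

(iii) The projection of $\Omega_*$ to the $y'$-plane has support function $h_*+1$, and $h_*$ is even. So $\zeta(\Omega_*)$ is real and non-zero, and $\Theta(R_\vartheta\Omega_*)=\cos2k\vartheta$. The radial function of $F_{h_*}$ is $\varrho=\frac{\gamma_0}n(1+a\cos k\phi)+O(a^2)$. If $\xi$ has the polar angle $\phi_0$, then $\mathcal T_\xi(F)$ is a positive multiple of
\[
\int_0^{2\pi}\varrho(\phi-\vartheta)^3\,\frac d{d\phi}|\cos(\phi-\phi_0)|\,d\phi=c\,a\sin k(\phi_0-\vartheta)+O(a^2).
\]
Here $c\ne0$, because $\int_0^{2\pi}|\cos\phi|\cos k\phi\,d\phi\ne0$ for even $k$. For small $a$, vanishing of the torque forces $|\sin k(\phi_0-\vartheta)|<\frac12$. Taking $\phi_0=0$ and $\phi_0=\frac\pi{2k}$ gives (iii).
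\end{proof}

We fix these choices, and set
\[
\cO=\{R_\vartheta\Omega_*:\vartheta\in\R\},\qquad c_*=J(X_*).
\]
The operator $Q$ is a bounded perturbation of $(h,b)\mapsto(-c_0h'',0)$. It is self-adjoint and bounded below, with compact resolvent and smooth eigenfunctions. Let $E_-$ be the sum of its negative eigenspaces. This space is finite dimensional, and it is non-zero since $Q$ is negative on $(1,0)$.

If $\Omega\in\cK$ is close to $\cO$, the implicit function theorem gives an angle $\vartheta$ such that
\[
\Phi=X(R_{-\vartheta}\Omega)-X_*
\]
is uniformly small and orthogonal to $X_*'$. This angle is unique modulo $\frac{2\pi}k$ and depends continuously on $\Omega$. We call it a \emph{phase} of $\Omega$, and denote by $\Pi(\Omega,\vartheta)$ the orthogonal projection of $\Phi$ to $E_-$.

\begin{lemma}\label{local}
Let $\Omega\in\cK$ be sufficiently close to $\cO$, with $0\in\Omega\subset H$.
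\begin{enumerate}
\item[(a)] $\cE_{\mu_0}(\Omega)=\cF_{\mu_0}(\Omega)$.
\item[(b)] If $\Pi(\Omega,\vartheta)=0$ for a phase $\vartheta$, then $\cE_{\mu_0}(\Omega)\ge c_*$.
\item[(c)] If $\Omega$ contains $B_r\times\{0\}$ for some $r>0$, and $\Omega-P$ is a weak solution for $\mu_0$ for some $P\in\Omega\cap\R e$, then $\Omega\in\cO$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a rotation, the phase in question is $0$. Put $X=X(\Omega)=X_*+\Phi$.

(a) The function $s\mapsto\cF_{\mu_0}(\Omega+se)$ is concave, with derivative $\int\nu_{n+1}u_\Omega^{-q}\,d\mu_0(\nu)$ at $0$. For $\Omega=\Omega_*$ this equals $-S_{\Omega_*}(\{e\})<0$, since a surface area measure has barycentre $0$. So the derivative is negative for nearby bodies too, and the supremum over $s>0$ is the value at $0$.

(b) The pair $X$ need not be admissible, so we compare it with a smoothing. For a small constant $\eta>0$ let $\chi=(1+\eta Q)^{-1}\Phi$ and $Y=X_*+\chi$. Then $\|\chi\|_{C^2}\le C_\eta\|\Phi\|_\infty$ and $\|\chi\|_{H^2}\le C_\eta\|\Phi\|$. In particular, $Y$ is admissible if $\|\Phi\|_\infty$ is small. Minkowski's inequality and $u_\Omega(e)=0$ give
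\[
(n+1)V(Y)^{\frac n{n+1}}|\Omega|^{\frac1{n+1}}\le\int_{\Sn}u_\Omega\,dS_{W(Y)}=DV(Y)X .
\]
Since $DV(Y)Y=(n+1)V(Y)$, it follows that
\[
|\Omega|\le V(Y)+DV(Y)(\Phi-\chi)+C\|\Phi-\chi\|^2 .
\]
We have $\cF_{\mu_0}(\Omega)=(J+V)(X)-|\Omega|$, and the Hessian of $J+V$ is bounded with respect to $\|\cdot\|$. Expanding at the critical point $X_*$, we obtain
\[
\cF_{\mu_0}(\Omega)-c_*\ge Q(\chi,\Phi)-\tfrac12Q(\chi,\chi)-C\|\Phi-\chi\|^2-C_\eta\|\Phi\|_\infty\|\Phi\|^2,
\]
with $C$ independent of $\eta$. By hypothesis, $\Phi$ has components $\Phi_j$ only along eigenvectors with positive eigenvalues $\kappa_j$. Hence
\begin{gather*}
Q(\chi,\Phi)=\sum_j\frac{\kappa_j\Phi_j^2}{1+\eta\kappa_j}\ge c\|\Phi\|^2,\\
Q(\chi,\chi)\le Q(\chi,\Phi),\qquad\|\Phi-\chi\|^2\le\eta\,Q(\chi,\Phi).
\end{gather*}
Fix $\eta$ with $C\eta\le\frac14$. Then $\cF_{\mu_0}(\Omega)\ge c_*$ once $\|\Phi\|_\infty$ is small.

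(c) The measure $S_\Omega$ has an atom at $e$ and $\mu_0$ has none. So $u_{\Omega-P}(e)=0$, which means $P=0$. As $u_\Omega$ vanishes only at $e$, we have $dS_\Omega=u_\Omega^{-q}d\mu_0$ on $\Sn\setminus\{e\}$. By Proposition~\ref{model}(ii) and the inverse function theorem, there is a pair $Y$, close to $X_*$ in $C^2$, with $\nabla V(Y)=\nabla(J+V)(X)$. This says that $S_{W(Y)}$ and $S_\Omega$ agree away from $e$. Both have barycentre $0$, so they are equal, and $\Omega$ is a translate of $W(Y)$ by Minkowski's uniqueness theorem. Both bodies are symmetric and satisfy $u(e)=0$, so they coincide. Thus $X=Y$ is a critical point of $J$, it is close to $X_*$ in $C^2$, and $X-X_*$ is orthogonal to $\ker Q$. Hence $X=X_*$.
\end{proof}

\section{Persistence of edges and the torque}\label{sec:edges}

Let $\cC\subset\Sn$ be the closed cap of directions $(x,1)$ with $|x|\le\frac12$. It is disjoint from the support of $\mu_0$. Our anisotropies are the Poisson integrals
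\[
f_s(\nu)=\frac1{\theta(\Sn)}\int_{\Sn}\frac{1-s^2}{|s\nu-\nu'|^{n+1}}\,d\mu_0(\nu'),\qquad0<s<1 .
\]
They are positive, real analytic, symmetric and invariant under all $R_\vartheta$. As $s\to1$, we have $f_s\,d\theta\to\mu_0$ weakly and $f_s\to0$ uniformly on $\cC$. We always take $s$ so close to $1$ that $f_s\le1$ on $\cC$.

For a convex function $w\ge0$ on $\R^n$ with $w(0)=0$, put
\[
C_w=\{y_{n+1}\le-w(y)\},\qquad\Sigma_w(r)=\{(y,-w(y)):\ y\in B_r\}.
\]
Such a function $\psi$ is a \emph{cylinder function} if it depends only on $|y\cdot\xi|$, for a unit vector $\xi$ in the $y'$-plane. We write $\psi_t(y)=e^t\psi(e^{-t}y)$. If $\Omega_0\subset C_\psi$, then $\Omega_t\subset C_{\psi_t}$.

The following lemma is the only place where the full strength of $\alpha>\frac1{n-2}$ is used. It is a quantitative form of the persistence of edges found by Daskalopoulos, Savin \cite{DS}, and the barrier is of the type of Pogorelov's example.

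\begin{lemma}\label{barrier}
For each $r>0$ there is $\delta(r)>0$, depending only on $r$, $n$, $\alpha$, with the following property. Let $f\le1$ on $\cC$, let $\psi$ be a cylinder function, and let $\tilde\Omega_\tau$, $0\le\tau\le T\le1$, solve \eqref{flow}. If
\[
\Sigma_\psi(2r)\subset\tilde\Omega_0\subset C_\psi\qquad\text{and}\qquad B_{2r}\times\{-\delta\}\subset\tilde\Omega_T\ \text{ for some }\delta\le\delta(r),
\]
then $\Sigma_\psi(r)\subset\tilde\Omega_T$.
\end{lemma}

\begin{proof}
Let $P=(y_0,-\psi(y_0))\in\Sigma_\psi(r)$ and $\delta'=\delta-\psi(y_0)$. Since $(y_0,-\delta)\in C_\psi$, we have $0\le\delta'\le\delta(r)$. Write $x\in\R^n$ as $(x_1,\bar x)$, where $x_1=x\cdot\xi$ and $\bar x\in\xi^\perp$. The support function $u$ of $\tilde\Omega_\tau-P$ satisfies
\begin{equation}\label{data}
\begin{aligned}
u(x,x_{n+1})&\ge r|\bar x|&&\text{for }\tau=0,\\
u(x,x_{n+1})&\ge r|x|-\delta'x_{n+1}&&\text{for }0\le\tau\le T.
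\end{aligned}
\end{equation}
Consider a smooth solution starting from a body that contains $\tilde\Omega_0-P$. Its support function also satisfies \eqref{data}. Let $v(x,\tau)$ be the value of this support function at $(x,1)$. For $|x|\le\frac12$,
\begin{equation}\label{chart}
\partial_\tau v=-(1+|x|^2)^{\frac{1-\alpha(n+2)}2}f^\alpha(\det D^2v)^{-\alpha}\ge-(\det D^2v)^{-\alpha}.
\end{equation}

Choose $\gamma\in(0,1)$ with $\alpha(n-2-2\gamma)\ge1$. For $|x|\le1$ and $0\le\tau\le1$ put
\[
g(x,\tau)=(2-\tau)|\bar x|+|\bar x|^{1+\gamma}\Big(1+\frac\gamma8x_1^2\Big).
\]
Then $0\le g\le4|\bar x|$. At a point with $\bar x\ne0$, the Hessian of $g$ has $n-2$ eigenvalues that are at least $|\bar x|^{-1}$. The remaining block, in the variables $x_1$ and $|\bar x|$, is positive definite with determinant at least $\frac{\gamma^2}8|\bar x|^{2\gamma}$. Hence $(\det D^2g)^{-\alpha}\le C|\bar x|$. For $R\le\frac12$ and $|x|\le R$ let
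\[
\underline v(x,\tau)=\frac{rR}8\,g\Big(\frac xR,\tau\Big).
\]
Then $0\le\underline v\le\frac r2|\bar x|$, and for $\bar x\neq0$ we have
\[
\partial_\tau\underline v=-\frac r8|\bar x|,\qquad(\det D^2\underline v)^{-\alpha}\le C(r)\,R^{n\alpha-1}|\bar x| .
\]
Since $n\alpha>1$, we can fix $R=R(r)$ so that $\partial_\tau\underline v<-(\det D^2\underline v)^{-\alpha}$ whenever $\bar x\ne0$. Put $\delta(r)=rR/2$.

By \eqref{data}, $v\ge\underline v$ for $\tau=0$ and for $|x|=R$. If $v-\underline v$ took negative values, it would reach some negative level for a first time at a point with $|x|<R$ and $\tau>0$. There $\bar x\ne0$, because $v$ is smooth and $\underline v$ has a convex corner along $\bar x=0$. At this point $D^2v\ge D^2\underline v>0$ and $\partial_\tau v\le\partial_\tau\underline v$, which contradicts \eqref{chart}. So $v\ge0$ for $|x|\le R$.

By approximation, $u(x,1)\ge0$ for $|x|\le R$ at time $T$. In all other directions $u\ge0$ by \eqref{data}. Hence $P\in\tilde\Omega_T$.
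\end{proof}

Fix $\rho>0$ with $B_{21\rho}\times\{0\}\subset\Omega_*$. Fix $0<\delta_0\le\delta(\rho/2)$ so small that $B_{20\rho}\times\{-\delta_0\}$ lies in the interior of $\Omega_*$. Put
\[
\cN_r=\{\Omega\in\cK:\ d(\Omega,\cO)\le r\}.
\]
We fix $r_0>0$ so small that $\cN:=\cN_{3r_0}$ is compact, that phases are defined and Lemma~\ref{local} holds in $\cN$, and that
\begin{equation}\label{disc}
\zeta(\Omega)\ne0\quad\text{and}\quad B_{20\rho}\times\{-\delta_0\}\subset\Omega\qquad\text{for all }\Omega\in\cN .
\end{equation}
None of these constants depends on $s$. The next lemma says that within $\cN$ the rescaling enlarges a contact set faster than the flow erodes it.

\begin{lemma}\label{contact}
Let $\psi$ be a cylinder function, and let $\Omega_t$ be a normalized flow for $f_s$ with $\Omega_0\subset C_\psi$. Suppose that $\Omega_t\in\cN$ for $t_0\le t\le t_1$, and that $\Sigma_{\psi_{t_0}}(\rho)\subset\Omega_{t_0}$. Then $\Sigma_{\psi_{t_1}}(\rho/2)\subset\Omega_{t_1}$. If $t_1-t_0\ge\log8$, then $\Sigma_{\psi_{t_1}}(4\rho)\subset\Omega_{t_1}$.
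\end{lemma}

\begin{proof}
Let $t'\le\min\{\log16,t_1-t_0\}$. By \eqref{norm}, $e^{-t'}\Omega_{t_0+t'}$ is obtained from $\Omega_{t_0}$ by running \eqref{flow} for a time less than $1$. By \eqref{disc}, it contains $B_\rho\times\{-e^{-t'}\delta_0\}$. Lemma~\ref{barrier} with $r=\rho/2$ gives
\[
\Sigma_{\psi_{t_0+t'}}(e^{t'}\rho/2)\subset\Omega_{t_0+t'} .
\]
A step of length $\log2$ reproduces the hypothesis, so it can be repeated. For the second claim we end with a step whose length lies in $[\log8,\log16]$.
\end{proof}

We now show that an edge determines the orientation of a solution.

\begin{lemma}\label{torque}
There are $s_1<1$ and $\eps_1>0$ such that the following holds for $s_1<s<1$, $0<\eps<\eps_1$ and either sign. Let $\psi(y)=\eps|y\cdot\xi_\pm|$, and let $\Omega\in\cN$ be a weak solution for $f_s\,d\theta$ with $\Sigma_\psi(\rho)\subset\Omega\subset C_\psi$. Then $\pm\Theta(\Omega)>\frac12$.
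\end{lemma}

\begin{proof}
Write $\xi=\xi_\pm$, $f=f_s$ and $u=u_\Omega$. Near the origin $\Omega$ coincides with the wedge $C_\psi$. So the zero set $Z$ of $u$ is the arc joining the two normals of the wedge, and $dS_\Omega=fu^{-q}d\theta$ on $\Sn\setminus Z$. Up to a null set, the part of $\partial\Omega$ with normals in $Z$ is $\partial\Omega\cap\partial C_\psi$. Let $F_\Omega\subset\R^n$ be the projection of this part.

The vector field $Y\mapsto AY$ has zero flux through $\partial\Omega$. The flux through $\partial\Omega\cap\partial C_\psi$ is $\eps\,\mathcal T_\xi(F_\Omega)$. For almost every $\nu$, the boundary point with normal $\nu$ is $\nabla u(\nu)$. So the flux through the rest of $\partial\Omega$ is
\[
-\int_{\Sn}(A\nu\cdot\nabla u)\,fu^{-q}\,d\theta=-\lim_{\eta\to0^+}\int_{\Sn}f\;A\nu\cdot\nabla G(u+\eta)\,d\theta=0 .
\]
Here we used dominated convergence and the invariance of $f\,d\theta$ under $R_\vartheta$. Thus $\mathcal T_\xi(F_\Omega)=0$.

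Suppose that the lemma fails for bodies $\Omega_i$, with $s_i\to1$, $\eps_i\to0$ and a fixed sign. A subsequence converges to a weak solution $\Omega\in\cN$ for $\mu_0$ with $B_\rho\times\{0\}\subset\Omega\subset H$. By Lemma~\ref{local}(c), $\Omega\in\cO$. Let $F$ be its top face, and let $Z_i$ be the zero set of $u_{\Omega_i}$.

We have $u_{\Omega_i}(\nu)\ge\rho|\bar\nu|$, where $\bar\nu$ is the component of $\nu$ orthogonal to $\xi$ and $e$. Since $q<n-1$, the function $|\bar\nu|^{-q}$ is integrable, and therefore
\[
S_{\Omega_i}(\cC\setminus Z_i)\le C\sup_{\cC}f_{s_i}\to0 .
\]
On the other hand, $S_{\Omega_i}(\cC)\to S_\Omega(\cC)=|F|$ by weak convergence. Hence $|F_{\Omega_i}|\to|F|$. Every neighbourhood of $F$ contains $F_{\Omega_i}$ for large $i$, so the indicator functions converge in $L^1$, and $\mathcal T_\xi(F)=0$. Proposition~\ref{model}(iii) gives $\pm\Theta(\Omega)>\frac12$, a contradiction.
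\end{proof}

\section{Entropy estimates and trapped flows}\label{sec:trap}

The circle $\cO$ is unstable in the directions of $E_-$. We find flows that stay near it by a deformation argument, as in the saddle point theorem of Rabinowitz \cite{Rab}. For small $z\in E_-$ put $W_z=W(X_*+z)$. This body has phase $0$, and $\Pi(W_z,0)=z$. We measure the flatness of the top of a body by
\[
\Delta(\Omega)=\max_{y\in B_{\rho/2}}\operatorname{dist}\big((y,0),\Omega\big).
\]

\begin{proposition}\label{trap}
There are a closed ball $\D\subset E_-$ about $0$ and numbers $\eps_0>0$, $s_0<1$ with the following property. Let $f=f_s$ with $s_0<s<1$. Let $z\mapsto\Omega^z$ be a continuous map from $\D$ to $\cK$ with $\Omega^z\subset H$ and $d(\Omega^z,W_z)\le\eps_0$. Suppose that the normalized flows satisfy
\begin{equation}\label{flat}
\Delta(\Omega^z_t)\le\eps_0\qquad\text{whenever }\ \Omega^z_{t'}\in\cN_{2r_0}\text{ for all }t'\le t .
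\end{equation}
Then there is $z\in\D$ such that $\Omega^z_t\in\cN_{2r_0}$ for all $t\ge0$.
\end{proposition}

\begin{proof}
We first claim that there is $\beta_0>0$ with the following property, provided $s_0$ is close to $1$ and $\eps_0$ is small. If a flow lies in $H$, satisfies $\Delta\le\eps_0$, and moves from distance $r_0$ to distance $2r_0$ from $\cO$, then its entropy drops by at least $\beta_0$.

Otherwise there are such flows with $s\to1$, $\eps_0\to0$ and entropy drops tending to $0$. We restrict them to time intervals on which the distance from $\cO$ runs from $r_0$ to $2r_0$ and stays between these values. By Lemma~\ref{diss}(b), the lengths of the intervals are bounded below. Lemma~\ref{diss}(c) then gives a body $\Omega$ with
\[
r_0\le d(\Omega,\cO)\le2r_0,\qquad B_{\rho/2}\times\{0\}\subset\Omega\subset H,
\]
such that $\Omega-P$ is a weak solution for $\mu_0$ for some $P\in\Omega\cap\R e$. This contradicts Lemma~\ref{local}(c) and proves the claim.

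Choose $\D$ so small that for $z\in\D$ the pair $X_*+z$ is admissible, $\|z\|_\infty\le\rho/2$, $d(W_z,\Omega_*)\le r_0/2$, and $J(X_*+z)<c_*$ unless $z=0$. Fix $0<\beta\le\beta_0/4$ such that $J(X_*+z)\le c_*-4\beta$ on $\partial\D$. We have $\cE_{\mu_0}(W_z)=J(X_*+z)$ by Lemma~\ref{local}(a). By compactness and Lemmas~\ref{cont} and~\ref{local}(b), we can decrease $\eps_0$ and increase $s_0$ so that the following holds.
\begin{enumerate}
\item[(1)] $\Omega^z\in\cN_{r_0}$ and $\cE_f(\Omega^z)\le c_*+\beta$ for $z\in\D$.
\item[(2)] For $z\in\partial\D$ we have $\cE_f(\Omega^z)\le c_*-3\beta$ and $\|\Pi(\Omega^z,\vartheta)-z\|<\|z\|$, where $\vartheta$ is the phase close to $0$.
\item[(3)] If $\Omega\in\cN$, $\Omega\subset H$, $\Delta(\Omega)\le\eps_0$ and $\Pi(\Omega,\vartheta)=0$ for some phase $\vartheta$, then $\cE_f(\Omega)>c_*-\beta$.
\end{enumerate}

Suppose that the conclusion fails. Then each flow $\Omega^z_t$ reaches distance $2r_0$ from $\cO$ at a first time $t_z$. This includes the flows that become extinct at a finite time $t$, since they shrink to a point. By (1) and the claim, $\cE_f(\Omega^z_{t_z})\le c_*-3\beta$.

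Let $\chi$ be a continuous non-decreasing function that equals $0$ on $(-\infty,c_*-2\beta]$ and $1$ on $[c_*-\beta,\infty)$, and put
\[
T_z=\int_0^{t_z}\chi\big(\cE_f(\Omega^z_t)\big)\,dt .
\]
Since the entropy is monotone, $T_z<t_z$ and $\cE_f(\Omega^z_{T_z})\le c_*-\beta$. By (2), $T_z=0$ on $\partial\D$. Moreover $T_z$ is continuous in $z$. Indeed, for a given $z$ the entropy is below $c_*-2\beta$ at some time $t'<t_z$. The same $t'$ works for all nearby parameters, and for them the integral may be taken over $[0,t']$.

The map $(z,\lambda)\mapsto\Omega^z_{\lambda T_z}$ is continuous from the simply connected set $\D\times[0,1]$ to $\cN$. So it has a continuous phase $\vartheta(z,\lambda)$ that is close to $0$ for $\lambda=0$. The continuous map
\[
\D\to E_-,\qquad z\mapsto\Pi\big(\Omega^z_{T_z},\vartheta(z,1)\big)
\]
has no zero, by (3) and \eqref{flat}. By (2), its restriction to $\partial\D$ is homotopic to the identity in $E_-\setminus\{0\}$. This is impossible.
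\end{proof}

\section{The initial hypersurface - proof of Theorem~\ref{main}}\label{sec:main}

We fix $f=f_s$ with $\max\{s_0,s_1\}<s<1$. For $\eta>0$ we use the regularized maximum
\[
{\max}_\eta(a_1,a_2)=\tfrac12\big(a_1+a_2+|a_1-a_2|_\eta\big),
\]
where $|\cdot|_\eta$ is a smooth even convex function that equals $|\cdot|$ outside $(-\eta,\eta)$. The function $\max_\eta$ is smooth, convex and non-decreasing in each variable. It lies between $\max$ and $\max+\eta$, and it equals $\max$ if $|a_1-a_2|\ge\eta$.

For $z\in\D$ and $(h,b)=X_*+z$, we have $W_z=H\cap\{g^0_z\le0\}$, where
\[
g_z^0=\max\Big\{\max_\phi\big(y'\cdot(\cos\phi,\sin\phi)+y_{n+1}-h(\phi)\big),\ |y''|-y_{n+1}-b\Big\}.
\]
Note that $g_z^0\le-\rho/2$ on $B_{20\rho}\times\{0\}$. Let $g_z$ be a radial mollification of $g_z^0$ at scale $\eta$, plus $\eta(|y|^2+y_{n+1}^2)$. This function is smooth and symmetric, and its Hessian is positive definite. Choose $R$ so that $B_R$ contains the projections of all the sets $\{g_z\le0\}$.

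Let $\cW$ be the set of symmetric convex functions $w\ge0$ on $\R^n$ with $w(0)=0$ and $\sup_{B_R}w<\eta$. We give it the topology of uniform convergence on $B_R$. For $w\in\cW$ define
\[
\Omega^z(w)=\big\{{\max}_\eta\big(g_z,\ y_{n+1}+w(y)\big)\le0\big\}.
\]
We fix $\eta$ so small that these are bodies in $\cK$, depending continuously on $(z,w)$, and
\[
d(\Omega^z(w),W_z)\le\eps_0,\qquad\Sigma_w(20\rho)\subset\Omega^z(w)\subset C_w .
\]

Let $\Omega^z_t(w)$ be the normalized flow starting from $\Omega^z(w)$. We say that $(z,t)$ \emph{survives} for $w$ if $\Omega^z_{t'}(w)\in\cN$ for all $t'\le t$. We call $w\in\cW$ \emph{good} if the following holds.
\begin{enumerate}
\item[(G1)] The supremum of $\Delta(\Omega^z_t(w))$ over all surviving $(z,t)$ is less than $\eps_0$.
\item[(G2)] There is $T$ such that $B_{4\rho}\times\{0\}\subset\Omega^z_t(w)$ for all surviving $(z,t)$ with $t\ge T$.
\end{enumerate}
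By Lemma~\ref{contact} with $\psi=0$, the function $w=0$ is good.

\begin{lemma}\label{perturb}
Let $w$ be good and $0<\ell\le\rho$. There is $\eta_1>0$ with the following property. Let $w'\in\cW$ satisfy $|w'-w|\le\eta_1$ on $B_R$. Let $\psi$ be a cylinder function with Lipschitz constant at most $\eta_1$, such that $w'\ge\psi$, with equality on $B_\ell$. Then $w'$ satisfies {\rm(G1)}, and there is $T$ such that
\[
\Sigma_{\psi_t}(4\rho)\subset\Omega^z_t(w')\qquad\text{whenever $(z,t)$ survives for $w'$ and $t\ge T$}.
\]
In particular, $w'$ is good if $\psi$ vanishes near the origin.
\end{lemma}

\begin{proof}
Fix a time $T_1$ for which (G2) holds for $w$ and $2\rho e^{-T_1}\le\ell$. Recall that $\D$ and $\cN$ are compact and that the flow is continuous. So if $w_i\to w$ and $(z_i,t_i)\to(z,t)$, where $t_i\le T_1$ and $(z_i,t_i)$ survives for $w_i$, then $(z,t)$ survives for $w$ and $\Omega^{z_i}_{t_i}(w_i)\to\Omega^z_t(w)$. This has two consequences when $\eta_1$ is small.

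First, the bound (G1) holds for $w'$ in the range $t\le T_1$.

Second, if $(z,T_1)$ survives for $w'$, then $\Omega^z_{T_1}(w')$ is as close as we wish to a body of $\cN$ containing $B_{4\rho}\times\{0\}$. By \eqref{disc}, such a body contains $B_{4\rho}\times[-\delta_0,0]$. Hence $\Omega^z_{T_1}(w')$ contains $B_{2\rho}\times\{-\delta\}$ for some $\delta\le\delta(\rho e^{-T_1})$. We apply Lemma~\ref{barrier} to the unnormalized flow on $[0,\tau(T_1)]$, with $r=\rho e^{-T_1}$. It gives $\Sigma_{\psi_{T_1}}(\rho)\subset\Omega^z_{T_1}(w')$.

Lemma~\ref{contact} now gives the required inclusion with $T=T_1+\log8$. It also gives $\Delta(\Omega^z_t(w'))\le\eta_1\rho/2$ for all surviving $(z,t)$ with $t\ge T_1$, which completes (G1). If $\psi$ vanishes near the origin, then $\psi_t$ vanishes on $B_{4\rho}$ for large $t$, and (G2) follows.
\end{proof}

For $j\ge1$, let $\cW_j$ be the set of all $w\in\cW$ such that each $z\in\D$ has one of the following two properties:
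\begin{itemize}
\item the flow $\Omega^z_t(w)$ leaves $\cN$ at some time;
\item $(-1)^j\,\Theta(\Omega^z_t(w))>\frac12$ for some $t>j$.
\end{itemize}
Both conditions are open in $(z,w)$, and $\D$ is compact. So $\cW_j$ is open in $\cW$.

We say that $w\in\cW$ is \emph{regular with radius} $\ell>0$ if $w$ is smooth, $w=0$ on $B_\ell$, and $D^2w>0$ outside $B_\ell$.

\begin{lemma}\label{step}
Let $w$ be good and regular with radius $\ell\le\rho$, and let $j\ge1$. Every neighbourhood of $w$ contains a good function $w'\in\cW_j$, regular with some radius $\ell'\le\ell/2$, such that $w'-w$ is constant outside $B_{2\ell}$.
\end{lemma}

\begin{proof}
Let $\xi=\xi_+$ if $j$ is even, and $\xi=\xi_-$ if $j$ is odd. By convexity, $w(y)\ge4\eps|y|$ outside $B_{2\ell}$ for all small $\eps>0$. We take such an $\eps<\eps_1$, so small that the functions
\[
w^a=\max\big\{w,\ \eps(|y\cdot\xi|-a)_+\big\},\qquad0\le a<\ell,
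\]
lie in the given neighbourhood, and that Lemma~\ref{perturb} applies to them with $\psi=\eps(|y\cdot\xi|-a)_+$.

We claim that $w^0\in\cW_j$. Suppose that the flow $\Omega_t=\Omega^z_t(w^0)$ never leaves $\cN$. The function $\psi=\eps|y\cdot\xi|$ satisfies $\psi_t=\psi$. So by Lemma~\ref{perturb}, $\Sigma_\psi(4\rho)\subset\Omega_t\subset C_\psi$ for large $t$. The entropy is monotone and bounded along the flow. Lemma~\ref{diss}(c), applied on the intervals $[i,2i]$, gives times $t_i\to\infty$ along which $\Omega_{t_i}$ converges to a weak solution $\Omega$ for $f\,d\theta$. Lemma~\ref{torque} gives $(-1)^j\Theta(\Omega)>\frac12$. Hence $(-1)^j\Theta(\Omega_{t_i})>\frac12$ for large $i$, and the claim holds.

Since $\cW_j$ is open, we can fix $a>0$ with $w^a\in\cW_j$. By Lemma~\ref{perturb}, $w^a$ is good. It remains to smooth it.

Put $\ell'=a/2$. Mollify $\eps(|y\cdot\xi|-a)_+$ in the variable $y\cdot\xi$, and add a small multiple of a smooth radial convex function that has bounded gradient, vanishes on $B_{\ell'}$ and has positive Hessian elsewhere. This gives a function $\varphi\le2\eps|y|$ that is regular with radius $\ell'$ and as close to $\eps(|y\cdot\xi|-a)_+$ as we wish. For $0<\eta'\le\eps\ell$ put
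\[
w'={\max}_{\eta'}(w-\eta',\varphi).
\]
Then $w'=\varphi$ on $B_\ell$, and $w'=w-\eta'$ outside $B_{2\ell}$. Outside $B_\ell$ both $w$ and $\varphi$ have positive Hessian, and hence so does $w'$. Thus $w'$ is regular with radius $\ell'$. With $\ell'$ fixed, we can make $w'$ arbitrarily close to $w^a$. Then $w'$ lies in $\cW_j$ and in the given neighbourhood. It is good by Lemma~\ref{perturb}, applied to $w^a$ with the radius $\ell'$ and $\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We divide the argument into three steps.

\medskip
\noindent{\bf Step 1} {\it The initial hypersurfaces}

By Lemma~\ref{perturb} applied to $w=0$, there is a good function $w_1$ that is regular with radius $\ell_1=\rho$. Lemma~\ref{step} gives good functions $w_j$, regular with radii $\ell_j\to0$, such that $w_{j+1}\in\cW_j$ and $w_{j+1}-w_j$ is constant outside $B_{2\ell_j}$. At each stage the change can be as small as we wish, and the sets $\cW_j$ are open. So we can arrange that $w_j$ converges uniformly to a function $w$ with
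\[
w\in\bigcap_{j\ge1}\cW_j\qquad\text{and}\qquad|w-w_j|\le\ell_j/j\ \text{ on }B_R .
\]

Outside $B_{2\ell_j}$ the function $w$ differs from $w_j$ by a constant. So $w$ is smooth with positive Hessian on $\R^n\setminus\{0\}$. On $B_{\ell_j}$ we have $0\le w\le\ell_j/j$, and hence $w(y)\le|y|/j$ there by convexity. Thus $w$ is differentiable at $0$, and being convex it is $C^1$.

Near the origin, $\partial\Omega^z(w)$ is the graph of $-w$. Near its other point on the axis, it is given by $g_z=0$. Away from the axis, the defining function of $\Omega^z(w)$ is smooth. Its Hessian is positive definite where the derivative of $\max_\eta$ in the first variable is positive. Where this derivative vanishes, the tangent plane is not vertical and the Hessian dominates $D^2w$. So $\partial\Omega^z(w)$ is $C^1$, and it is smooth with positive Gauss curvature outside the origin. In particular, it is strictly convex.

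\medskip
\noindent{\bf Step 2} {\it A flow that keeps turning}

If $\Omega^z_{t'}(w)\in\cN_{2r_0}$ for all $t'\le t$, then $(z,t)$ survives for $w_j$ when $j$ is large. By (G1), $\Delta(\Omega^z_t(w))\le\eps_0$. So Proposition~\ref{trap} applies. It gives $z\in\D$ such that $\Omega_t=\Omega^z_t(w)$ stays in $\cN_{2r_0}$ for all $t\ge0$. By \eqref{norm}, the corresponding solution of \eqref{flow} contracts to the origin at time $T=\frac1{1+n\alpha}$. The bodies $\hat\Omega_{\tau(t)}$ are dilates of $\Omega_t$ by factors that are bounded above and below.

Let $\Omega_{t_i}\to\Omega$ with $t_i\to\infty$, and let $T'>0$. We apply Lemma~\ref{diss}(c) on the intervals $[t_i,2t_i]$. It shows that the normalized flow starting from $\Omega$ passes through a weak solution for $f\,d\theta$ at some time in $[0,T']$. Letting $T'\to0$, we see that $\Omega$ itself is a weak solution. This proves (i).

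Since $w\in\cW_j$ for all $j$ and the flow never leaves $\cN$, we have
\[
\limsup_{t\to\infty}\Theta(\Omega_t)\ge\tfrac12,\qquad\liminf_{t\to\infty}\Theta(\Omega_t)\le-\tfrac12 .
\]
The function $\Theta$ is invariant under dilations. Hence there are limit shapes $\Omega^+$ and $\Omega^-$ with $\Theta(\Omega^+)\ne\Theta(\Omega^-)$.

\medskip
\noindent{\bf Step 3} {\it From rotation to a change of shape}

For a symmetric body, $u_\Omega(\cos\phi,\sin\phi,0,0)$ is half of the width in that direction. So $\Omega^+$ and $\Omega^-$ have different widths in some direction $\nu_0$. Let $L\in SL(n+1)$ multiply $\nu_0$ by $\lambda^n$ and $\nu_0^\perp$ by $\lambda^{-1}$. As $\lambda\to\infty$, the number $\lambda^{-n}\diam L\Omega^\pm$ tends to the width of $\Omega^\pm$ in the direction $\nu_0$. We fix $\lambda$ with $\diam L\Omega^+\ne\diam L\Omega^-$.

For $\nu\in\Sn$ put $\nu^L=L^{\top}\nu/|L^{\top}\nu|$. For a smooth uniformly convex body $\Omega$,
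\[
u_{L\Omega}(\nu)=|L^\top\nu|\,u_\Omega(\nu^L),\qquad\sigma_{L\Omega}(\nu)=|L^\top\nu|^{-n-2}\sigma_\Omega(\nu^L).
\]
Therefore $L$ maps smooth solutions of \eqref{flow} to solutions for the anisotropy
\[
f^L(\nu)=|L^\top\nu|^{q-n-2}f(\nu^L),
\]
which is again positive and real analytic. By approximation, the same holds for viscosity solutions, and $L$ maps weak solutions for $f\,d\theta$ to weak solutions for $f^L\,d\theta$. So $f^L$ and $M_0=\partial(L\Omega_0)$ satisfy (i) and (ii).

Finally, $\diam\hat\Omega_\tau$ is continuous in $\tau$. Every number between its lower and upper limits is therefore the diameter of a limit shape. This gives uncountably many pairwise non-congruent limit shapes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A97} B. Andrews, \emph{Monotone quantities and unique limits for evolving convex hypersurfaces}, Internat. Math. Res. Notices (1997), no. 20, 1001--1031.

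\bibitem{A99} B. Andrews, \emph{Gauss curvature flow: the fate of the rolling stones}, Invent. Math. 138 (1999), 151--161.

\bibitem{A00} B. Andrews, \emph{Motion of hypersurfaces by Gauss curvature}, Pacific J. Math. 195 (2000), 1--34.

\bibitem{AGN} B. Andrews, P. Guan, L. Ni, \emph{Flow by powers of the Gauss curvature}, Adv. Math. 299 (2016), 174--201.

\bibitem{BBCY} G. Bianchi, K. J. B\"or\"oczky, A. Colesanti, D. Yang, \emph{The $L_p$-Minkowski problem for $-n<p<1$}, Adv. Math. 341 (2019), 493--535.

\bibitem{BG} K. J. B\"or\"oczky, P. Guan, \emph{Anisotropic flow, entropy and $L^p$-Minkowski problem}, arXiv:2307.12107.

\bibitem{BLYZ} K. J. B\"or\"oczky, E. Lutwak, D. Yang, G. Zhang, \emph{The logarithmic Minkowski problem}, J. Amer. Math. Soc. 26 (2013), 831--852.

\bibitem{BCD} S. Brendle, K. Choi, P. Daskalopoulos, \emph{Asymptotic behavior of flows by powers of the Gaussian curvature}, Acta Math. 219 (2017), 1--16.

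\bibitem{CLZ} S. Chen, Q.-R. Li, G. Zhu, \emph{The logarithmic Minkowski problem for non-symmetric measures}, Trans. Amer. Math. Soc. 371 (2019), 2623--2641.

\bibitem{CKL} K. Choi, M. Kim, T. Lee, \emph{Curvature bound for $L_p$ Minkowski problem}, arXiv:2304.11617.

\bibitem{CW} K.-S. Chou, X.-J. Wang, \emph{The $L_p$-Minkowski problem and the Minkowski problem in centroaffine geometry}, Adv. Math. 205 (2006), 33--83.

\bibitem{CR} M. G. Crandall, P. H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. 8 (1971), 321--340.

\bibitem{DS} P. Daskalopoulos, O. Savin, \emph{$C^{1,\alpha}$ regularity of solutions to parabolic Monge-Amp\`ere equations}, Amer. J. Math. 134 (2012), 1051--1087.

\bibitem{Fir} W. J. Firey, \emph{Shapes of worn stones}, Mathematika 21 (1974), 1--11.

\bibitem{GN} P. Guan, L. Ni, \emph{Entropy and a convergence theorem for Gauss curvature flow in high dimension}, J. Eur. Math. Soc. 19 (2017), 3735--3761.

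\bibitem{Ham} R. S. Hamilton, \emph{Worn stones with flat sides}, in: A tribute to Ilya Bakelman, Discourses Math. Appl. 3, Texas A\&M Univ., 1994, 69--78.

\bibitem{Lut} E. Lutwak, \emph{The Brunn-Minkowski-Firey theory I. Mixed volumes and the Minkowski problem}, J. Differential Geom. 38 (1993), 131--150.

\bibitem{PR} P. Pol\'a\v cik, K. P. Rybakowski, \emph{Nonconvergent bounded trajectories in semilinear heat equations}, J. Differential Equations 124 (1996), 472--494.

\bibitem{Rab} P. H. Rabinowitz, \emph{Minimax methods in critical point theory with applications to differential equations}, CBMS Regional Conf. Ser. Math. 65, Amer. Math. Soc., 1986.

\bibitem{Sch} R. Schneider, \emph{Convex bodies: the Brunn-Minkowski theory}, 2nd ed., Cambridge Univ. Press, 2014.

\bibitem{Sim} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983), 525--571.

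\bibitem{Top} P. Topping, \emph{Rigidity in the harmonic map heat flow}, J. Differential Geom. 45 (1997), 593--610.

\bibitem{Whi} B. White, \emph{Nonunique tangent maps at isolated singularities of harmonic maps}, Bull. Amer. Math. Soc. 26 (1992), 125--129.

\end{thebibliography}

\end{document}
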